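\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[The longest strongly exceptional sequences]{The Longest Strongly Exceptional Sequences of Line Bundles on a Rational Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the maximal length of a strongly exceptional sequence of line bundles on every smooth projective rational surface. For every $n \geq 6$ we obtain a toric surface whose Grothendieck group has rank $n$ and which carries no such sequence of length greater than 6. The bound 6 is optimal, and the case $n = 7$ is the counterexample of Hille and Perling to King's conjecture. In every higher dimension, too, the maximal length can stay bounded while the rank of the Grothendieck group grows.
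\end{abstract}

\maketitle

\section{Introduction}

How much of the derived category of a smooth projective variety $X$ can be described by line bundles? A sequence $\mathcal{L}_1, \dots, \mathcal{L}_t$ of line bundles is {\em strongly exceptional} if $\operatorname{Ext}^k(\mathcal{L}_i, \mathcal{L}_j)$ vanishes whenever $k > 0$ or $i > j$. Let $\ell(X)$ be the largest length of such a sequence. Then $\ell(X) \leq \rk K_0(X)$, and equality is necessary for $X$ to have a tilting sheaf which splits into line bundles. For toric varieties King predicted that such a sheaf exists.

\medskip
{\bf Conjecture} \cite{King}{\bf :} The bounded derived category of a smooth complete toric variety is generated by a strongly exceptional sequence of line bundles.
\medskip

Hille and Perling \cite{HP06} disproved this with a toric surface for which $\rk K_0 = 7$ and $\ell < 7$. Later they showed that a toric surface other than $\PP^2$ satisfies the conjecture exactly if it arises from a Hirzebruch surface $\F_a$ by at most two rounds of blow-ups \cite[Theorem 8.2]{HP11}. They conjectured the same criterion for all rational surfaces; see \cite[Conjecture 1.1]{EXZ}, and see \cite{EL}, \cite{EXZ} for del Pezzo and weak del Pezzo surfaces. These results concern sequences of length $\rk K_0(X)$, and they leave open how small $\ell(X)$ is when the criterion fails. Further counterexamples are due to Micha{\l}ek \cite{Mi} and Efimov \cite{Ef}. For every $c > 3/4$, Efimov found toric Fano varieties of Picard number three and large dimension on which every exceptional sequence of line bundles is shorter than $c \cdot \rk K_0$.

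In this paper we determine $\ell(X)$ for all rational surfaces. We have $\ell(\PP^2) = 3$, and every other smooth projective rational surface $X$ has a birational morphism $g : X \to \F_a$ for some $a$. Write $g$ as a sequence of blow-ups of points. Let $m(g)$ be the number of those centers which are points of $\F_a$ itself or have no further center infinitely near to them; a center with both properties counts once. Let $m(X)$ be the maximum of $m(g)$ over all $a$ and $g$. Our result (Theorem \ref{main}) is
\begin{equation*}
\ell(X) = m(X) + 4.
\end{equation*}
So a chain of infinitely near points contributes only its two ends. In the extreme case where every center counts we have $\ell(X) = \rk K_0(X)$, and the formula specializes to the criterion above. Our main interest is in the rest of the range.

For instance, for $n \geq 6$ let $X_n$ be the toric surface whose $n$ rays are generated by
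\begin{equation*}
(0,-1),\ (1,-1),\ \dots,\ (n-4,-1),\ (1,0),\ (0,1),\ (-1,2).
\end{equation*}
The surface of \cite{HP06} is $X_7$. The formula gives
\begin{equation*}
\rk K_0(X_n) = n, \qquad \ell(X_n) = 6 \qquad \text{for all } n \geq 6,
\end{equation*}
and no rational surface with $\rk K_0 \geq 6$ has a smaller value of $\ell$. Moreover, $\ell(X_n \times \PP^{d-2}) = 6(d-1)$. Hence in no dimension $d \geq 2$ can King's conjecture be replaced by a lower bound for $\ell$ which tends to infinity with $\rk K_0$. We do not determine the best constant for $d \geq 3$.

The inequality $\ell(X) \geq m(X) + 4$ is a small variation on the augmentation construction of \cite[Theorem 5.9]{HP11}. The content of the theorem is the opposite inequality. We move a real divisor class along a piecewise linear path, in the spirit of the minimal model program with scaling \cite{BCHM}, until it meets a $(-1)$-curve along which the sequence can be blown down. On the way the sequence is reflected in $(-2)$-curves. The corresponding spherical twists were applied to exceptional sequences of line bundles by Hochenegger \cite{Ho}; see also \cite{Zh}. The intersection formulas of Lemma \ref{numerics} are a form of the toric systems of \cite{HP11}, and the geometry of a single strongly exceptional pair was studied by Elagin \cite{El}.

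{\bf Overview:} Section \ref{setup} collects the facts on surfaces which we use and introduces three operations on strongly exceptional sequences. In section \ref{curves} we find the curves to be contracted. In section \ref{last} we reduce to sequences of a special shape, prove the formula, and derive the examples.

\section{The setup}\label{setup}

We work over an algebraically closed field. A {\em surface} is a smooth projective rational surface, and a {\em curve} is reduced and irreducible.

\subsection{Generalities on rational surfaces}
Let $X$ be a surface with canonical class $K$ and Picard number $\rho$, so that $\rk K_0(X) = \rho + 2$. For $G \in \Pic X$ put $\delta(G) = -K \cdot G$. We call $G$ {\em effective} if $h^0(G) > 0$ and {\em acyclic} if $H^1(G) = H^2(G) = 0$. Its base locus is $\Bs(G)$; this is all of $X$ if $G$ is not effective.

\begin{lemma}\label{restrict}
Let $G$ be acyclic and let $C$ be a curve such that $K + C - G$ is not effective. Then $H^1(\cO_C(G)) = 0$. In particular, $G \cdot C \geq -1$ if $C \cong \PP^1$.
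\end{lemma}

\begin{proof}
The group lies between $H^1(G) = 0$ and $H^2(G - C) = H^0(K + C - G)^* = 0$.
\end{proof}

\begin{lemma}\label{blowup}
Let $\pi : X \to X'$ be the blow-up of distinct points $q_1, \dots, q_r$, with exceptional curves $E_i$, and let $G \in \Pic X'$.
\begin{enumerate}[(i)]
\item The classes $\pi^*G$ and $\pi^*G + E_i$ have the same cohomology as $G$.
\item The class $\pi^*G - \sum E_i$ is acyclic if and only if $G$ is acyclic and the $q_i$ impose independent conditions on $H^0(G)$. In this case no $q_i$ lies in $\Bs(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derived direct images of $\cO_X$, $\cO_X(E_i)$ and $\cO_X(-\sum E_i)$ are $\cO_{X'}$, $\cO_{X'}$ and the ideal sheaf of the points.
\end{proof}

Write a birational morphism of surfaces $g : X \to X_0$ as a sequence of blow-ups. The total transforms on $X$ of the exceptional curves form the set $\cR(g)$ of {\em exceptional classes} of $g$. They satisfy $R^2 = K \cdot R = -1$ and $h^0(R) = 1$, and they form an orthogonal basis of the orthogonal complement of $g^*\Pic X_0$. We identify them with their effective divisors and order them accordingly. Two of them are comparable if one center is infinitely near to the other, and otherwise their supports are disjoint. Over each point $q \in X_0$ which is blown up there is one maximal class $R_q$, and the minimal classes are $(-1)$-curves. Let $m(g)$ be the number of elements of $\cR(g)$ which are minimal or maximal. This agrees with the definition in the introduction.

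One more blow-up adds a minimal class, preserves the maximal classes, and destroys the minimality of at most one class. Therefore
\begin{equation}\label{monotone}
m(X) \geq m(X') \quad \text{if $X$ is a blow-up of $X' \neq \PP^2$.}
\end{equation}

The {\em positive cone} is the component of $\{A \in \Pic X \otimes \R \mid A^2 > 0\}$ containing the ample classes. Let $A \neq 0$ lie in its closure. By the Hodge index theorem, $A$ has positive product with every class of the positive cone, $A^\perp$ is negative semidefinite, and every class of square zero in $A^\perp$ is a multiple of $A$.

\begin{lemma}\label{nef}
Let $A \neq 0$ be a nef real class.
\begin{enumerate}[(i)]
\item Suppose that $A^2 > 0$ and that $A + \varepsilon v$ is not nef for any $\varepsilon > 0$. Then there is a curve $C$ with $C^2 < 0$, $A \cdot C = 0$ and $v \cdot C < 0$.
\item If $A^2 = 0$ and $K \cdot A < 0$, then $A$ is a positive multiple of the fiber class of a morphism $X \to \PP^1$ with general fiber $\PP^1$.
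\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Kodaira's lemma, $A = H + N$ with $H$ ample and $N$ an effective real divisor. For small $\varepsilon$ the class $H + \varepsilon v$ is ample, so only the finitely many components of $N$ can be negative on $A + \varepsilon v$. One of them is negative for arbitrarily small $\varepsilon$, and it has the required properties.

(ii) The class $A$ lies in the closed cone of curves. By the cone theorem \cite[Theorem 1.24]{KM}, it is the sum of an element of this cone and a positive multiple of a curve $C$ spanning a $K$-negative extremal ray. From $A^2 = 0$ we get $A \cdot C = 0$; in particular $X \neq \PP^2$. By \cite[Theorem 1.28]{KM}, $C$ is a fiber of a $\PP^1$-bundle or a $(-1)$-curve. In the first case $A$ is a multiple of $C$. In the second case we contract $C$ and use induction.
\end{proof}

\subsection{Strong sets}
It is convenient to forget the order of a sequence.

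\begin{definition}
Let $S \subset \Pic X$ be finite and nonempty. The classes $w - z$ with $w, z \in S$ are its {\em differences}, and $S$ is {\em strong} if they are all acyclic. An element of $S$ is {\em first} if it minimizes $\delta$ on $S$ and {\em last} if it maximizes $\delta$. We put $h = h(S) = \delta(y - x)$, where $x$ is first and $y$ is last. A strong set is {\em pointed} if $h \geq 2$ and its first and last elements are both unique.
\end{definition}

Translates of a strong set $S$ are strong. So is $-S$, in which first and last are exchanged; this is what we mean by symmetry. Below, $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

\begin{lemma}\label{numerics}
Let $S$ be strong. A nonzero difference $G$ with $\delta(G) \geq 0$ satisfies
\begin{equation*}
h^0(G) = \delta(G), \qquad h^0(-G) = 0, \qquad G^2 = \delta(G) - 2.
\end{equation*}
For $z, w, z', w' \in S$ with $\delta(z) \leq \delta(w)$ and $\delta(z') \leq \delta(w')$ we have
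\begin{equation}\label{product}
(w - z) \cdot (w' - z') = L - [w = w'] - [z = z'] + [w = z'] + [z = w'],
\end{equation}
where $L$ is the length of the intersection of the intervals $[\delta(z), \delta(w)]$ and $[\delta(z'), \delta(w')]$. If $x$ is first and $y$ is last, then for all $z, w \in S$
\begin{equation}\label{adjoint}
(K + y - x) \cdot (w - z) = [w = x] - [w = y] - [z = x] + [z = y].
\end{equation}
\end{lemma}

\begin{proof}
Riemann--Roch gives $h^0(G) - h^0(-G) = \delta(G)$, and $G$ and $-G$ cannot both be effective. This proves the first two equations, and the third says $\chi(-G) = 0$. Thus $(w - z)^2 = |\delta(w - z)| - 2 + 2[w = z]$ for all $w, z \in S$. Polarization gives (\ref{product}). Taking $w' - z' = y - x$ gives (\ref{adjoint}), both sides of which are antisymmetric in $w$ and $z$.
\end{proof}

So a strong set, ordered by $\delta$, is a strongly exceptional sequence, and $\ell(X)$ is the largest cardinality of a strong set. In particular $|S| \leq \rho + 2$.

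\begin{lemma}\label{exc}
Let $G$ be a difference of a strong set and let $R$ be an exceptional class, for example a $(-1)$-curve, with $G \cdot R < 0$. Then $R - G$ is effective. If $G$ is effective as well, then $G = R$.
\end{lemma}

\begin{proof}
We have $\chi(R - G) = \chi(-G) - G \cdot R > 0$ and $h^2(R - G) \leq h^2(-G) = 0$, so $R - G$ is effective. If $G$ is effective, it is a subdivisor of $R$, and $G^2 \geq -1$ by Lemma \ref{numerics}. Then $(R - G)^2 \geq 0$. The components of $R$ span a negative definite lattice, so $G = R$.
\end{proof}

\subsection{Three operations}
For a strong set $S$ with a first element $x$ and a last element $y$, put
\begin{equation*}
B_-(S) = \bigcup_{z \in S} \Bs(z - x), \qquad B_+(S) = \bigcup_{z \in S} \Bs(y - z).
\end{equation*}
Note that $B_-(S) = X$ exactly if the first element is not unique, and similarly for $B_+(S)$. We call a $(-1)$-curve $E$ {\em narrow} if $|G \cdot E| \leq 1$ for all differences $G$. We call a $(-2)$-curve $C \cong \PP^1$ {\em admissible} if there are a first $x$ and a last $y$ with
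\begin{equation*}
x \cdot C - 1 = y \cdot C \leq z \cdot C \leq x \cdot C \quad \text{for all } z \in S.
\end{equation*}
In this case the {\em twist} of $S$ in $C$ is its image under the reflection $s_C(G) = G + (G \cdot C)C$. This reflection preserves $K$, the intersection form and the positive cone.

\begin{lemma}[twisting]\label{twist}
If $C$ is admissible, then $s_C(S)$ is strong and $B_\pm(s_C(S)) \subset B_\pm(S)$.
\end{lemma}

\begin{proof}
If $G \cdot C = -1$, then $\cO_C(G)$ has no cohomology. So $s_C(G) = G - C$ has the same cohomology as $G$, and $\Bs(G - C) \subset \Bs(G)$. If $G \cdot C = 1$, we apply this to $s_C(G)$. Hence $s_C(S)$ is strong. The inclusions follow because $z - x$ and $y - z$ have degree $0$ or $-1$ on $C$.
\end{proof}

\begin{lemma}[contraction]\label{contract}
Let $\pi : X \to X'$ contract a narrow $(-1)$-curve $E$. Then $S' = \pi_*S$ is strong and $\pi^{-1}B_\pm(S') \subset B_\pm(S)$. If $E$ is not a difference, then $|S'| = |S|$.
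\end{lemma}

\begin{proof}
Every difference has the form $G = \pi^*G' - (G \cdot E)E$ with $G' = \pi_*G$. This gives the last claim, and by Lemma \ref{blowup} it shows that $S'$ is strong.

For the inclusions it suffices to treat $B_-$ when $S$ has a unique first element $x$. Then all $G = z - x$ are effective, hence so are the $G'$, and $\pi_*x$ is first in $S'$. We check that $\pi^{-1}\Bs(G') \subset \Bs(G)$. This is clear if $G \cdot E = 0$. If $G \cdot E = 1$, it is clear away from $E$, and $\pi(E) \notin \Bs(G')$ by Lemma \ref{blowup}. If $G \cdot E = -1$, then $G' = 0$ by Lemma \ref{exc}.
\end{proof}

\begin{lemma}[augmentation]\label{augment}
Let $f : X \to X'$ be birational and let $S'$ be a strong set on $X'$ with first element $x$. Let $R_1, \dots, R_r \in \cR(f)$ have disjoint supports and lie over points outside $B_-(S')$. Then $f^*S' \cup \{f^*x + R_1, \dots, f^*x + R_r\}$ is a strong set with $|S'| + r$ elements.
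\end{lemma}

\begin{proof}
Pull-back preserves cohomology and is compatible with base loci. So we can replace $X$ and $X'$ by intermediate surfaces and assume that $f$ blows up $r$ distinct points, with exceptional curves $R_i$. By Lemma \ref{blowup} the classes $\pm(f^*(z - x) - R_i)$ are acyclic for all $z \in S'$; in particular $R_i$ is. The same lemma, applied to the contraction of $R_j$, shows that $R_i - R_j$ is acyclic.
\end{proof}

The {\em standard set} on $\PP^2$ is $\{0, H, 2H\}$, with $H$ a line. On $\F_a$ it is $\{0, F, Q, Q + F\}$, where $F$ is a fiber and $Q$ is the sum of $(a+1)F$ and a section of square $-a$. These sets are strong and pointed, they have $\rho + 2$ elements, and $B_\pm = \emptyset$.

\subsection{Method of proof}
We obtain the upper bound for $\ell(X)$ in three steps.
\begin{enumerate}[(i)]
\item We show that, after twisting and possibly exchanging one element, a strong set can be contracted either without loss or with loss only at one of its ends.
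\item We deduce by induction that some pointed set has $\ell(X)$ elements.
\item For a pointed set we contract the curves orthogonal to $y - x$ and count the elements.
\end{enumerate}

\section{Existence of contractible curves}\label{curves}

In this section $S$ is a strong set on $X$. Our aim is the following statement.

\begin{proposition}\label{key}
Let $\rho \geq 3$ and $|S| \geq 2$. After finitely many twists, one of the following holds.
\begin{enumerate}[(a)]
\item There is a narrow $(-1)$-curve $E$ which is not a difference and satisfies $(y - x) \cdot E \leq 0$ for some first $x$ and some last $y$.
\item There is $w \in S$ such that $w - x$ is the class of a $(-1)$-curve for every first $x$, or such that $y - w$ is the class of a $(-1)$-curve for every last $y$.
\item Neither the first nor the last element is unique, and $-K - (y - x)$ is the class of a $(-1)$-curve for some first $x$ and some last $y \neq x$.
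\end{enumerate}
\end{proposition}

\subsection{Curves which are negative on $K + y - x$}
For a real class $A$, let $T_-(A)$ and $T_+(A)$ be the subsets of $S$ on which $z \mapsto A \cdot z$ is minimal and maximal, respectively. A pair $(x, y)$ is {\em $A$-extremal} if $x \in T_-(A)$ is first and $y \in T_+(A)$ is last. We allow $x = y$.

\begin{lemma}\label{negative}
Let $x$ be first, $y$ last and $D = y - x$. Let $C$ be a curve with $(K + D) \cdot C < 0$, and assume one of the following:
\begin{enumerate}[(i)]
\item $D - C$ is effective;
\item $(x, y)$ is $A$-extremal for a nef class $A$ with $K \cdot A < 0$ and $A \cdot C = 0$.
\end{enumerate}
Then $C \cong \PP^1$ and $x \cdot C - 1 \leq z \cdot C \leq y \cdot C + 1$ for all $z \in S$. If $C^2 < 0$, then $C$ is a $(-1)$-curve with $D \cdot C \leq 0$ or an admissible $(-2)$-curve with $D \cdot C = -1$.
\end{lemma}

\begin{proof}
Let $G$ be $z - x$ or $y - z$. We claim that $K + C - G$ is not effective. In case (i), $K + D - G$ would otherwise be effective, although $G - D$ is a difference and hence has no $H^2$. In case (ii), we have $A \cdot (K + C - G) < 0$. So $H^1(\cO_C(G)) = 0$ by Lemma \ref{restrict}. For $G = 0$ this gives $C \cong \PP^1$, and then it gives the inequalities. In particular $K \cdot C < -D \cdot C \leq 1$, and the last claim follows by adjunction.
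\end{proof}

\begin{lemma}\label{narrow}
In case (ii) of Lemma \ref{negative}, let $C = E$ be a $(-1)$-curve, and assume that $A^2 > 0$ or $(K + D) \cdot A < 0$. Then $E$ is narrow or a difference.
\end{lemma}

\begin{proof}
Suppose that it is neither. By Lemma \ref{negative} we have $D \cdot E = 0$, and there are $x', y' \in S$ with $(x' - x) \cdot E = (y - y') \cdot E = -1$. By Lemma \ref{exc}, the class $x' - x$ is not effective, whereas $E - (x' - x)$ is. Hence $x'$ is first and $A \cdot x' = A \cdot x$. Likewise $y'$ is last and $A \cdot y' = A \cdot y$.

If $A \cdot x = A \cdot y$, then $K + E - (x' - y')$ has negative product with $A$. So Lemma \ref{restrict} contradicts $(x' - y') \cdot E = -2$. Otherwise $x, x', y, y'$ are distinct. By (\ref{product}), the class $P = 2E + (x - x') + (y' - y)$ then satisfies
\begin{equation*}
P^2 = 0, \qquad A \cdot P = 0, \qquad K \cdot P = -2, \qquad D \cdot P = 2.
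\end{equation*}
So $A$ is a multiple of $P$, and $A^2 = (K + D) \cdot A = 0$, contrary to the assumption.
\end{proof}

The rest of the section proves Proposition \ref{key}. We assume that no sequence of twists leads to (a) or (c), and we derive (b). Fix an ample divisor $H$.

\subsection{A path of divisor classes}
The pull-back of a line or of a fiber from a minimal model is nef and has negative product with $K$. So we can choose a real ample class $A_0$ with $K \cdot A_0 < 0$ which is {\em generic}, meaning that it lies in no proper rational subspace of $\Pic X \otimes \R$. By Lemma \ref{numerics}, $T_-(A_0)$ consists of a first element and $T_+(A_0)$ of a last element.

We define a piecewise linear path $A_\tau$ starting at $A_0$. Suppose that at the current point $T_-$ consists of first elements and $T_+$ of last elements. Let $\bar{x}$ and $\bar{y}$ be the barycenters of these sets, and move with velocity $v = K + \bar{y} - \bar{x}$. By (\ref{adjoint}) there is a constant $c$ such that
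\begin{equation}\label{speed}
v \cdot z = c + \frac{[z \in T_-]}{|T_-|} - \frac{[z \in T_+]}{|T_+|} \quad \text{for all } z \in S.
\end{equation}
So $T_-$ and $T_+$ stay unchanged until one of them grows, and there we begin a new segment. Thus there are finitely many segments. The path ends at the first time $\theta$ at which $A_\theta^2 = 0$, or $T_-$ acquires an element which is not first, or $T_+$ acquires an element which is not last.

This time is finite. Indeed, by (\ref{speed}) an infinite segment would have $T_- = T_+ = S$ and $v = K$, and it would leave the positive cone because $K \cdot A_0 < 0$. For $\tau < \theta$ the class $A_\tau$ lies in the positive cone. Moreover,
\begin{equation}\label{Kneg}
K \cdot A_\tau < 0 \quad \text{whenever } A_\tau \neq 0.
\end{equation}
For $K^2 \leq 0$ this holds because $K \cdot v = K^2 - h \leq 0$. For $K^2 > 0$ it holds because $-K$ lies in the positive cone. By (\ref{Kneg}), the space $\{K, A_\tau\}^\perp$ is negative definite for $A_\tau \neq 0$.

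Whenever we twist $S$, we apply the same reflection to the entire path. This preserves all the properties above, including the genericity of $A_0$, except that $A_0$ may cease to be ample.

Let $A_\tau \neq 0$ be nef and let $v$ be the velocity on a closed segment containing $\tau$. Then $v$ is an average of classes $K + y - x$ for $A_\tau$-extremal pairs $(x,y)$. Call a curve $C$ an {\em obstacle} if $C^2 < 0$, $A_\tau \cdot C = 0$ and $v \cdot C < 0$. By Lemma \ref{negative}, an obstacle is a $(-1)$-curve or an admissible $(-2)$-curve. Twisting in a curve of the second kind fixes $A_\tau$ and lowers $H \cdot v$. These reflections generate a finite group, as $\{K, A_\tau\}^\perp$ is negative definite. Hence:
\begin{equation}\label{obstacle}
\text{after finitely many twists fixing $A_\tau$, every obstacle is a $(-1)$-curve.}
\end{equation}

\subsection{Following the path}
For a nef class $A$, call a $(-1)$-curve $E$ {\em critical} if $A \cdot E = 0$ and $(K + y - x) \cdot E < 0$ for some $A$-extremal pair. We claim that after twisting there is a time $\tau$ at which $A = A_\tau$ is nef and one of the following holds.
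\begin{enumerate}[(I)]
\item $A \neq 0$, a critical curve exists, and either $A^2 > 0$ or $(K + y - x) \cdot A < 0$ for all $A$-extremal pairs.
\item $\tau = \theta$, $A = 0$, and $A_{\theta - \varepsilon}$ is nef for small $\varepsilon > 0$.
\end{enumerate}

Call $\gamma \in \Pic X$ a root if $\gamma^2 = -2$ and $K \cdot \gamma = 0$. The rays spanned by the nonzero $A_\tau$ form a compact set; if $A_\theta = 0$, the last segment lies on one ray. Since the spaces $\{K, A_\tau\}^\perp$ are negative definite, only finitely many roots are orthogonal to some nonzero $A_\tau$. So we can divide $[0, \theta]$ into finitely many intervals such that, in the interior of each, the path is linear and the sign of $A_\tau \cdot \gamma$ is constant for every root $\gamma$. Twists permute the roots, so the subdivision keeps this property.

Let $[\sigma, \sigma']$ be one of the intervals and suppose that $A_\sigma$ is nef, as it is for $\sigma = 0$. Apply (\ref{obstacle}) at $\sigma$, with the velocity of this interval. If an obstacle remains, (I) holds. If not, the path stays nef for a while by Lemma \ref{nef}(i). Should it leave the nef cone at an interior point of the interval, the same lemma gives an obstacle there. This obstacle changes its sign on the path, so it is not a root. Hence it is a $(-1)$-curve, and (I) holds. Otherwise the path is nef on all of $[\sigma, \sigma']$, and we go on to the next interval.

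We may therefore assume that the path is nef on the last interval. If $A = A_\theta$ is zero, (II) holds. If not, apply (\ref{obstacle}) at $\theta$, with the velocity $v$ of the last segment. There are two cases.

If $A^2 > 0$, then by symmetry we may assume that an element $w$ which is not first has just entered $T_-$. Let $x$ be an earlier member of $T_-$. Then $w - x$ is effective and orthogonal to $A$, and $v \cdot (w - x) < 0$ by (\ref{speed}). Some component of a divisor in this class is an obstacle, so (I) holds.

If $A^2 = 0$, then $A_{\theta - \varepsilon} \cdot A > 0$ gives $v \cdot A < 0$. This number equals $(K + y - x) \cdot A$ for every $A$-extremal pair. By Lemma \ref{nef}(ii), $A$ is a positive multiple of the fiber class of a ruling. There is a reducible fiber because $\rho \geq 3$. One of its components is an obstacle, so (I) holds. This proves the claim.

\subsection{Critical curves are differences}
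Fix $\tau$ and $A$ as in the claim. We show that a critical curve exists and that every critical curve is a difference. The proof of the second assertion also applies after any further twists which fix $A$.

In case (I) this follows from Lemma \ref{narrow}, since (a) is excluded.

In case (II), let $v$ and $T_\pm$ belong to the last segment. Let $U$ be the real span of the differences within $T_-$ and the differences within $T_+$. All earlier velocities are congruent to $v$ modulo $U$, so $A_\theta = 0$ gives $A_0 \in U + \R v$. By genericity, $U$ has codimension at most one. Both $K$ and $v$ are orthogonal to $U$, hence $v = \lambda K$. Now $A_{\theta - \varepsilon} = -\varepsilon \lambda K$ is nef, has positive square, and satisfies (\ref{Kneg}). It follows that $\lambda > 0$, that $-K$ is nef, and that
\begin{equation*}
K^2 - h = K \cdot v = \lambda K^2 > 0.
\end{equation*}
Every $(-1)$-curve $E$ has $v \cdot E < 0$ and is therefore critical. Such curves exist because $\rho \geq 3$. As (a) is excluded, it remains to show that $E$ is narrow.

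Suppose that $G \cdot E \geq 2$ for a difference $G = y - x$. By Lemma \ref{restrict}, applied to $-G$, the class $Z = K + G + E$ is effective. Thus
\begin{equation*}
0 \leq \delta(Z) = \delta(G) + 1 - K^2 \leq h + 1 - K^2 \leq 0.
\end{equation*}
So $x$ is first, $y$ is last, $K^2 = h + 1$ and $K \cdot Z = 0$. With $G^2 = h - 2$ we find $Z^2 = 2\, G \cdot E - 4 \geq 0$. Hence $Z = 0$, that is, $E = -K - (y - x)$. By (\ref{adjoint}), $(z - x) \cdot E \geq 1$ for all $z \neq x$. If $x$ were the only first element, this would give $v \cdot E \geq 0$, which is false. By symmetry $y$ is not the only last element. So (c) holds, which was excluded.

\subsection{End of the proof}
By (\ref{adjoint}), a critical curve has class $w - x$ or $y - w$, where $(x, y)$ is $A$-extremal and $w \in S$. By symmetry we assume that it is $w - x$. For every first element $x'$ we have $h^0(w - x') = 1$, so $A \cdot x' \leq A \cdot w = A \cdot x$. Thus all first elements lie in $T_-(A)$, and $A \cdot (w - x') = 0$. If $w$ is last and lies in $T_+(A)$, we replace $y$ by $w$. All pairs $(x', y)$ are $A$-extremal.

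We now twist as long as there is an admissible $(-2)$-curve $C$ with $A \cdot C = 0$ and $(y - x') \cdot C = -1$ for some first $x'$. Each such twist lowers the positive integer $\sum_{x'} H \cdot (y - x')$, the sum taken over all first elements. So the process stops. We claim that now every class $R = w - x'$ is a $(-1)$-curve, which is (b).

By (\ref{adjoint}), the divisor $R$ has a component $C$ with $(K + y - x') \cdot C < 0$, and $A \cdot C = 0$. Lemma \ref{negative} applies to $C$. Indeed, for $A \neq 0$ we are in its case (ii). For $A = 0$, either $w = y$ or $w$ is not last, so $y - w$ is effective and we are in its case (i). Thus $C \cong \PP^1$, and $C^2 + 2 \leq h^0(C) \leq h^0(R) = 1$. After our twists $C$ is not a $(-2)$-curve. So it is a critical $(-1)$-curve, hence a difference, and by (\ref{adjoint}) its class is $w' - x'$ or $y - w'$ for some $w' \in S$.

If $C = w' - x'$, or if $w = y$, then $R - C$ is an effective difference with $\delta = 0$. So $R = C$, as claimed.

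It remains to exclude that $C = y - w'$ and $w \neq y$. In this case all last elements lie in $T_+(A)$, by the argument used above for the first elements. By our choice of $y$, the element $w$ is then not last. So $h \geq 2$, and $w$ and $w'$ are neither first nor last. Put
\begin{equation*}
u = \sum_{x'' \text{ first}} (w - x''), \qquad u' = \sum_{y'' \text{ last}} (y'' - w').
\end{equation*}
We have $A \cdot u = A \cdot u' = 0$, and (\ref{speed}) gives $v \cdot u = v \cdot u' = -1$ on every segment. Hence $A_0 \cdot (u - u') = 0$, and $u = u'$ by genericity. But (\ref{product}) gives $u^2 < 0 \leq u \cdot u'$. This contradiction proves Proposition \ref{key}. \qed

\section{Pointed sets and the theorem}\label{last}

We first show that it is enough to bound pointed sets. The condition on base loci in the next statement serves only to carry the induction.

\begin{proposition}\label{pointed}
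For every strong set $S$ on $X$ there is a pointed set $\widetilde{S}$ on $X$ with $|\widetilde{S}| \geq |S|$ and $B_\pm(\widetilde{S}) \subset B_\pm(S)$.
\end{proposition}

\begin{proof}
If $\rho \leq 2$ or $|S| \leq 3$, a standard set or its pull-back will do. So let $\rho \geq 3$ and $|S| \geq 4$, and use induction on $\rho$. By Lemma \ref{twist} we may assume that one of the cases of Proposition \ref{key} holds.

In case (c), put $E = -K - (y - x)$ and replace the element $x$ by $y + E$. For $z \neq x, y$ we have $(y - z) \cdot E = 1$ by (\ref{adjoint}). So $\pm(y + E - z)$ is acyclic by Lemma \ref{blowup}, and so is $\pm E$. The new set is therefore strong and has the same size. Its unique last element is $y + E$, so it satisfies (b). Since $B_\pm(S) = X$, it suffices to treat the new set. We may thus assume that (a) or (b) holds, and of course that $S$ is not pointed.

In case (a), contract $E$, apply induction to $\pi_*S$, and pull back. The result has the required properties by Lemma \ref{contract}.

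In case (b), by symmetry let $E_i = w - x_i$ be $(-1)$-curves, where $x_1, \dots, x_p$ are the first elements. If $w$ is the unique last element, then $-S$ satisfies the same condition with $p = 1$. So we may assume that
\begin{equation}\label{choice}
p = 1 \quad \text{or} \quad w \text{ is not the unique last element.}
\end{equation}
Translate $S$ so that $w = 0$. By (\ref{product}), the $E_i$ are disjoint and $z \cdot E_i = 1$ for all $z \in S \setminus \{w, x_1, \dots, x_p\}$. In particular the $E_i$ are narrow. Let $\pi : X \to X'$ contract them to points $q_i$. Then $S' = \pi_*S$ has $|S| - p$ elements. By Lemma \ref{contract}, it is strong and $\pi^{-1}B_\pm(S') \subset B_\pm(S)$. The elements $z$ just mentioned are acyclic and equal to $\pi^*\pi_*z - \sum E_i$. So by Lemma \ref{blowup}, $0$ is the unique first element of $S'$ and no $q_i$ lies in $B_-(S')$.

Choose $\widetilde{S}'$ by induction, taking $\widetilde{S}' = S'$ if $S'$ is pointed. Let $\tilde{x}$ and $\tilde{y}$ be the pull-backs of its first and last element, and put
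\begin{equation*}
\widetilde{S} = \pi^*\widetilde{S}' \cup \{\tilde{x} + E_1, \dots, \tilde{x} + E_p\}.
\end{equation*}
This set is strong by Lemma \ref{augment}. It is pointed because $\delta(\tilde{y} - \tilde{x}) \geq 2$, and $|\widetilde{S}| \geq |S|$. The new elements add the curves $E_i$ to $B_-$. These lie in $B_-(S)$, since $E_1 = \Bs(w - x_1)$ if $p = 1$, and $B_-(S) = X$ otherwise.

For $B_+$ there is nothing to prove unless $S$ has a unique last element $y$. Then $p \geq 2$, as $S$ is not pointed and $|S| \geq 4$. By (\ref{choice}) we have $y \neq w$. The set $S'$ has the unique last element $\pi_*y$, and $h(S') = \delta(y) + p \geq 2$. So $S'$ is pointed and $\widetilde{S}' = S'$. The new elements add to $B_+$ the base loci of the classes
\begin{equation*}
\tilde{y} - \tilde{x} - E_i = y + \sum_{j \neq i} E_j.
\end{equation*}
Since $y = y - w$ is acyclic, Lemma \ref{blowup} shows that this class has no base points on the $E_j$ with $j \neq i$. Its other base points lie in $\Bs(y - w) \subset B_+(S)$.
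\end{proof}

We can now prove the formula.

\begin{theorem}\label{main}
Let $X \neq \PP^2$ be a smooth projective rational surface. The maximal length of a strongly exceptional sequence of line bundles on $X$ is $m(X) + 4$.
\end{theorem}

\begin{proof}
{\em The lower bound.} Let $g : X \to \F_a$ be birational. Let $X_1$ be the blow-up of $\F_a$ at those points $q$ for which the maximal class $R_q$ is not minimal. By the symmetric form of Lemma \ref{augment}, the classes
\begin{equation*}
0,\quad F,\quad Q,\quad Q + F - R_q \ \ (\text{for all these } q),\quad Q + F
\end{equation*}
form a strong set on $X_1$. Its locus $B_-$ is empty, because $F$ and $Q$ are base point free and $Q + F$ is very ample on $\F_a$. The minimal classes of $g$ are disjoint and exceptional for $X \to X_1$. By Lemma \ref{augment} we can add them all, and we obtain a strong set with $m(g) + 4$ elements.

\smallskip
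{\em The upper bound.} We use induction on $\rho$, the case $\rho = 2$ being clear. By Proposition \ref{pointed} it suffices to bound a pointed set $S$. Let $x$ and $y$ be its first and last element and put $D = y - x$, so that $h^0(D) = h \geq 2$.

If $C$ is a $(-2)$-curve with $D \cdot C < 0$, then $D - C$ is effective, and $C$ is admissible by Lemma \ref{negative}. The twist in $C$ lowers the degree of $D$ with respect to an ample divisor. So we may assume that there is no such curve.

Let $R$ be an exceptional class with $D \cdot R \leq 0$. The classes $D$, $z - x$ and $y - z$ are effective for all $z \in S$, and $D \neq R$. So Lemma \ref{exc} gives $D \cdot R = 0$ and, for every $z \in S$,
\begin{equation}\label{three}
z = x + R \quad \text{or} \quad z = y - R \quad \text{or} \quad (z - x) \cdot R = 0.
\end{equation}
Apply this to a $(-1)$-curve $E$ with $D \cdot E = 0$. If the third alternative holds for all $z$, then $S - x$ is pulled back from the contraction of $E$. We then conclude by induction and (\ref{monotone}), or by $|S| \leq 3$ if the contraction is $\PP^2$. So we may assume that $D - E$ is a difference for every such $E$. Then $h^0(D - E) = h - 1 < h^0(D)$, and since $D$ is trivial on $E$, the curve $E$ is disjoint from $\Bs(D)$.

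Now contract $(-1)$-curves orthogonal to $D$ for as long as possible. We obtain $g : X \to X_0$ with $D = g^*D_0$, such that $D_0$ is positive on all $(-1)$-curves of $X_0$. Every nontrivial fiber of $g$ contains a $(-1)$-curve, so $g$ is an isomorphism over a neighborhood of $\Bs(D_0)$. Hence $X_0$ has no $(-2)$-curve on which $D_0$ is negative. The strong set $\{0, D_0\}$ thus admits no twist and satisfies none of (a), (b), (c). By Proposition \ref{key}, $\rho(X_0) \leq 2$.

Put
\begin{equation*}
I = \{R \in \cR(g) \mid x + R \in S\}, \qquad J = \{R \in \cR(g) \mid y - R \in S\}.
\end{equation*}
By (\ref{three}), for the remaining $z \in S$ the classes $z - x$ are pulled back from $X_0$, where they form a strong set. Therefore
\begin{equation}\label{count}
|S| \leq \rho(X_0) + 2 + |I| + |J|.
\end{equation}

We claim that $|I| + |J| \leq m(g)$. A nonzero difference with $\delta = 0$ is not effective. So the members of $I$ have disjoint supports, and so do those of $J$. Let $R \in I$ and $R' \in J$ lie over the same point $q \in X_0$. By (\ref{product}) we have $R \cdot R' \geq 0$, so $R \neq R'$. The class $D - R - R'$ is a difference, and it is nonzero because its product with $R$ is $1$. So it has $h^0 = h - 2$. If $R$ and $R'$ had disjoint supports, then $R + R' \leq R_q$ would give
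\begin{equation*}
h^0(D - R - R') \geq h^0(D - R_q) \geq h - 1.
\end{equation*}
Hence $R$ and $R'$ are comparable.

Let $e_q$ be the number of minimal classes over $q$. Each of $I$ and $J$ has at most $e_q$ members over $q$. Suppose that both have members over $q$, and choose a maximal one among all of these, say $R' \in J$. All members of $I$ over $q$ lie below $R'$. A second member of $J$ over $q$ would be disjoint from $R'$ and hence from them, which is impossible. So $I \cup J$ has at most $e_q + 1$ members over $q$. In this case there are at least two classes over $q$, so $R_q$ is not minimal and $q$ contributes $e_q + 1$ to $m(g)$. Summing over $q$ proves the claim.

If $X_0$ is a Hirzebruch surface, (\ref{count}) now gives $|S| \leq m(g) + 4$. If $X_0 = \PP^2$, then $g$ factors through a morphism $g' : X \to \F_1$ with $\cR(g') = \cR(g) \setminus \{R_q\}$ for some $q$. Then $m(g') \geq m(g) - 1$, and $|S| \leq m(g) + 3 \leq m(g') + 4$.
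\end{proof}

In particular, $\ell(X)$ is governed by the $(-1)$-curves of $X$, however large the Picard number is.

\begin{corollary}\label{bounds}
Let $e$ be the largest number of pairwise disjoint $(-1)$-curves on a rational surface $X$. Then $e + 3 \leq \ell(X) \leq 2e + 4$. If $X$ is toric, then also $\ell(X) \leq e + 8$.
\end{corollary}

\begin{proof}
We may assume $X \neq \PP^2$. Contract $e$ disjoint $(-1)$-curves. If the result is $\PP^2$, then $m(X) \geq e - 1$; otherwise $m(X) \geq e$. A birational morphism $g : X \to \F_a$ has at most $e$ minimal classes, and no more maximal than minimal ones. If $X$ is toric, then so is $g$, since negative curves are invariant. The maximal classes then lie over the four fixed points of $\F_a$.
\end{proof}

\begin{corollary}\label{six}
Every rational surface with $\rk K_0 \geq 6$ has $\ell \geq 6$. The toric surfaces $X_n$ of the introduction have $\rk K_0(X_n) = n$ and $\ell(X_n) = 6$ for all $n \geq 6$.
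\end{corollary}

\begin{proof}
If $\rho \geq 4$, then a birational morphism $g : X \to \F_a$ has at least two exceptional classes, so $m(g) \geq 2$. Consecutive rays of $X_n$ span the lattice, and in the given order the invariant curves have self-intersection numbers
\begin{equation*}
1,\ \underbrace{-2, \dots, -2}_{n - 5},\ -1,\ 4 - n,\ -2,\ 0.
\end{equation*}
So $X_n$ has exactly one $(-1)$-curve, and Corollary \ref{bounds} gives $\ell(X_n) \leq 6$.
\end{proof}

\begin{corollary}
For a rational surface $X$ and $r \geq 1$ we have $\ell(X \times \PP^r) = (r + 1)\,\ell(X)$. In particular, for $d \geq 2$ and $n \geq 6$ the toric $d$-fold $X_n \times \PP^{d-2}$ has $\rk K_0 = n(d - 1)$ and $\ell = 6(d - 1)$.
\end{corollary}

\begin{proof}
Identify $\Pic(X \times \PP^r)$ with $\Pic X \times \Z$. If $S$ is strong, then $S \times \{0, \dots, r\}$, suitably ordered, is strongly exceptional by the K\"unneth formula. Conversely, divide a strongly exceptional sequence on $X \times \PP^r$ into $r + 1$ parts according to the second coordinate modulo $r + 1$. Let $(G, j)$ with $j \geq 0$ be the difference of two distinct members of one part. If $j = 0$, then $G \neq 0$ and $\pm G$ is acyclic. If $j > 0$, then $H^0(\PP^r, \cO(j))$ and $H^r(\PP^r, \cO(-j))$ are nonzero. So $G$ is acyclic and $-G$ has no cohomology, and again $G \neq 0$. Thus every nonempty part projects injectively onto a strong set on $X$.
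\end{proof}

\end{document}
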